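\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lec}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Global defocusing Schr\"odinger flows for non-decaying initial data in dimensions two, three and four}
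\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation in $\R^d$, $2\le d\le4$, with a polynomial nonlinearity that is at most energy-critical, and with bounded smooth initial data. Global solutions are known for data which approach a given state at infinity fast enough. We remove the rate: the solution is global whenever the local oscillation of the data tends to zero. In particular, the energy-critical equations are globally well-posed in modulation spaces of high regularity and any finite integrability exponent. For the cubic equation we also treat all bounded smooth radial data. These results follow from a general fact: a finite lifespan is always equal to the lifespan of a recurrent limit of translates of the data.
\end{abstract}

\section{Introduction}

This paper is about the nonlinear Schr\"odinger equation
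\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
i\pa_t u+\De u=f(u)\\
u|_{t=0}=u_0
\end{cases}
\end{equation}
in $\R^d\times(0,T)$. The unknown $u$ is complex valued, and $f(u)=G'(|u|^2)u$ for a real polynomial $G$ with positive leading coefficient. We denote the degree of $f$ by $p\ge3$ and assume throughout that
\begin{equation}\label{range}
d=2,\ \ p\text{ odd};\qquad\text{or}\qquad d=3,\ \ p\in\{3,5\};\qquad\text{or}\qquad d=4,\ \ p=3.
\end{equation}
These are all the polynomial cases with $d\ge2$ that are at most energy-critical. The pairs $(d,p)=(3,5)$ and $(4,3)$ are \emph{critical}, and the others are \emph{subcritical}. The Gross--Pitaevskii equation, $f(u)=(|u|^2-1)u$, is included. Since the equation is time reversible, we only discuss positive times.

Data in $H^1(\R^d)$ give global solutions. This goes back to Ginibre--Velo \cite{GV} in the subcritical cases. In the critical cases it is due to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} and Ryckman--Visan \cite{RV}; see \cite{TVZ} for lower order terms. All these results rest on the conservation of the energy $\int|\na u|^2+G(|u|^2)-G(0)$.

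A condensate that fills the whole space has no decay at infinity, and its energy is in general infinite. Bounded smooth data still give a solution for a short time, for instance by the theory in modulation spaces \cite{BO}. The global problem is harder. Waves of frequency $N$ travel at speed $N$ and are not damped, so an infinite amount of energy is within reach of a given ball. Moreover, the energy flux contains one more derivative than the energy.

Let us review what is known. In one dimension, the problem with bounded data was studied by Dodson--Soffer--Spencer \cite{DSS}. Global solutions were found for cubic equations with data in $L^q$-based Sobolev spaces \cite{DSS2}, and for $H^1$ perturbations of periodic data \cite{KK}. Recently Klaus \cite{Kl} proved global well-posedness of the defocusing cubic equation in $M_{\infty,1}(\R)$, a space which contains all bounded smooth functions; see also Kotani--Wang--Xu--Zhang \cite{KWXZ}.

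In higher dimensions, the theory concerns data which are close to a fixed state in an $L^2$ sense. The Gross--Pitaevskii equation is globally well-posed in $1+H^1$ by B\'ethuel--Saut \cite{BS}, in the energy space by G\'erard \cite{Ge}, and for $H^1$ perturbations of planar vortex configurations by B\'ethuel--Smets \cite{BSm}. Other nonlinearities are treated in \cite{Ga,AHM}, rougher perturbations in \cite{Pe}, and the critical cases by Killip--Oh--Pocovnicu--Visan \cite{KOPV}. For slowly decaying data, Schippa \cite{Sch} proved local well-posedness of the critical equations in modulation spaces $M^s_{4,2}$. As he points out, these data may have infinite energy, and the global problem is left open even in the defocusing case. We know of no result in the range \eqref{range} that covers all smooth data tending to zero, with no rate.

To state our results, fix $k=2d+7$. A \emph{bounded solution} on $[0,T]$ is a distributional solution of \eqref{NLS} in $C([0,T];L^\infty)\cap L^\infty(0,T;W^{d+1,\infty})$. We show in Section \ref{sec3} that each $u_0\in W^{k,\infty}(\R^d)$ has a unique bounded solution on a maximal interval $[0,T^*(u_0))$. We write $(v)_B$ for the mean of $v$ over $B$, and $z=(p-1)(d+2)/2$.

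\begin{theorem}\label{thm1}
Assume \eqref{range}, and let $v_0\in W^{k,\infty}(\R^d)$ satisfy
\begin{equation}\label{osc}
\lim_{|x_0|\to\infty}\int_{B(x_0,1)}|v_0-(v_0)_{B(x_0,1)}|\,dx=0 .
\end{equation}
Then \eqref{NLS} has a global bounded solution $v$ with data $v_0$. Furthermore, for each $w_0\in H^1(\R^d)$ there is a unique solution $v+w$ with data $v_0+w_0$ such that $w\in C([0,T];H^1)\cap L^z(\R^d\times(0,T))$ for all $T<\infty$.
\end{theorem}

The data need not have a limit at infinity, and their modulus need not approach a minimum of $G$. For example, the theorem applies to every $u_0\in L^\infty+H^1$ with $\na u_0\in L^2$, by taking for $v_0$ the low frequency part of $u_0$. It also answers the question in \cite{Sch} for large $s$.

\begin{corollary}\label{cor}
Assume \eqref{range}. Let $1\le q,r<\infty$ and $s>3d+7$. For each $u_0\in M^s_{q,r}(\R^d)$, \eqref{NLS} has a unique solution in $C([0,\infty);M^s_{q,r})$.
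\end{corollary}

\begin{example}
With $\langle x\rangle=(1+|x|^2)^{1/2}$, let
\[
v_0(x)=\sin(\log\langle x\rangle)\,\exp\Big(\frac{i\langle x\rangle}{\log(1+\langle x\rangle)}\Big).
\]
All derivatives of $v_0$ are bounded and $\na v_0\to0$, so \eqref{osc} holds. However, $\na v_0\notin L^q$ for any $q<\infty$, and $|v_0|$ has no limit in any direction.
\end{example}

Condition \eqref{osc} says that far away the data look like constants. Our main theorem allows any behavior at infinity. Let $\tau_yg=g(\cdot+y)$. The \emph{limit set} $\Gamma(u_0)$ consists of all locally uniform limits of sequences $\tau_{y_n}u_0$ with $|y_n|\to\infty$. We call $g$ \emph{recurrent} if $g\in\Gamma(g)$.

\begin{theorem}\label{thm2}
Assume \eqref{range}, and let $u_0\in W^{k,\infty}(\R^d)$. Then $T^*(g)\ge T^*(u_0)$ for all $g\in\Gamma(u_0)$. If $T^*(u_0)<\infty$, there is a recurrent $g\in\Gamma(u_0)$ with $T^*(g)=T^*(u_0)$.
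\end{theorem}

Thus the solution is global as soon as each recurrent limit has a global solution. No uniform bound on these solutions and no rate of convergence is required. Here is a consequence for data which do not satisfy \eqref{osc}.

\begin{theorem}\label{thm3}
Assume \eqref{range}, and let $u_0\in W^{k,\infty}(\R^d)$. Then $T^*(u_0)=\infty$ in each of the following cases.
\begin{enumerate}[(a)]
\item $p=3$, and each recurrent $g\in\Gamma(u_0)$ depends only on $x\cdot\nu$ for some unit vector $\nu=\nu(g)$. This holds for every radial $u_0$.
\item $(d,p)$ is subcritical, and each recurrent $g\in\Gamma(u_0)$ is periodic with respect to some lattice of full rank.
\end{enumerate}
\end{theorem}

Some restriction like \eqref{range} is needed in Theorem \ref{thm2}: in certain supercritical cases, smooth data with $\Gamma(u_0)=\{0\}$ blow up \cite{MRRS}. We do not prove global existence for arbitrary bounded data. Theorem \ref{thm2} reduces that problem to recurrent data, and it says nothing about quasi-periodic data, which are themselves recurrent. We have also not tried to optimize $k$.

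The proof follows an idea of Kwon and Tsai \cite{KT}, who built global weak solutions of the three dimensional Navier--Stokes equations under condition \eqref{osc}. They observed that a background flow $V$ need not decay, provided the error it leaves in the equation does. As in Calder\'on \cite{Ca} and Lemari\'e-Rieusset \cite{LR}, the remainder can then be split into a part $h$ that is small in a uniformly local norm and a part $w$ of finite energy. We use the same decomposition
\[
u=V+h+w .
\]
In \cite{KT}, $V$ is a heat flow, and its error $V\cdot\na V$ decays because it contains a derivative. Our nonlinearity has no derivative and our linear flow has no smoothing. Instead, we obtain $V$ by gluing exact solutions with data in $\Gamma(u_0)$, one for each lattice point. Neighboring pieces agree asymptotically, so the error decays. For $w$ we use a relative energy, as in \cite{BS,Ga,KK}. In the critical cases we compare $w$ with a solution of the pure power equation, as in \cite{TVZ,KOPV}.

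This gives a solution on $[0,T]$ if the solutions with data in $\Gamma(u_0)$ are \emph{uniformly} bounded on $[0,T]$. To remove the uniformity, we take a minimal closed translation invariant set of data on which it fails, and show that this set is generated by one recurrent function. This step is in the spirit of the minimal counterexamples of Kenig--Merle \cite{KM}. A linear analogue of its conclusion is the theorem of Lindner--Seidel \cite{LS} on limit operators.

Section \ref{sec2} introduces a uniformly local space adapted to the Schr\"odinger group. Section \ref{sec3} contains the local theory and its behavior under translations. We construct $V$ in Section \ref{sec4} and estimate $w$ in Section \ref{sec5}. Theorems \ref{thm2} and \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec6}. Section \ref{sec7} gives the proof of Theorem \ref{thm3} and further examples.

\section{Notations and preliminaries}\label{sec2}

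\subsection{Notation}

We write $A\lec B$ if $A\le CB$ for a constant $C$, which may always depend on $d$, $G$ and the regularity indices. Fix a radial $\Phi\in C_c^\infty(B(0,2))$ with $0\le\Phi\le1$ and $\Phi=1$ on $B(0,1)$. The letters $N,M$ denote dyadic integers. Let $P_1=\Phi(D)$, and $P_N=\Phi(D/N)-\Phi(2D/N)$ for $N\ge2$. For $L>0$ we set $u_{\le L}=\sum_{N\le L}P_Nu$, which is zero if $L<1$, and $u_{>L}=u-u_{\le L}$. Besides $k=2d+7$, we fix
\[
m=d+4,\qquad s_0=k-\tfrac d2,\qquad \sigma=m-\tfrac d2 .
\]

\subsection{Uniformly local spaces}

Let $\norm{u}_{L^2_N}=\sup_{x_0}\norm{u}_{L^2(B(x_0,N))}$. This norm is translation invariant, so convolution with an $L^1$ function is bounded for it. By covering, $\norm{u}_{L^2_N}\lec\norm{u}_{L^2_M}$ if $N\lec M$. For $s>d/2$, let $X^s$ be the Banach space of $u\in L^\infty(\R^d)$ such that
\[
\norm{u}_{X^s}=\sup_N N^s\norm{P_Nu}_{L^2_N}<\infty .
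\]
The radius $N$ is the distance traveled by frequency $N$ in unit time. Spaces of this kind, with a sum over cubes in place of the supremum, are used by Marzuola--Metcalfe--Tataru \cite{MMT}. Let $Y^s_T$ be the Banach space of $u\in C([0,T];L^\infty)$ with finite norm $\sup_{0\le t\le T}\norm{u(t)}_{X^s}$.

\begin{lemma}\label{lem.X}
Let $s>d/2$, and let $j\ge0$ be an integer.
\begin{enumerate}[(i)]
\item $H^s\subset X^s$. If $j\ge s+d/2$, then $W^{j,\infty}\subset X^s$. If $j<s-d/2$, then $X^s\subset W^{j,\infty}$ and $Y^s_T\subset C([0,T];W^{j,\infty})$.
\item $\norm{uv}_{X^s}\lec\norm{u}_{L^\infty}\norm{v}_{X^s}+\norm{v}_{L^\infty}\norm{u}_{X^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion is clear. The second follows from $\norm{P_Nu}_{L^2_N}\lec N^{d/2-j}\norm{u}_{W^{j,\infty}}$. Next, write $P_Nu=\Phi(D/2N)P_Nu$ and apply the Cauchy--Schwarz inequality to this convolution on each unit cube. This gives
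\[
\norm{\na^jP_Nu}_{L^\infty}\lec N^{j+d/2}\norm{P_Nu}_{L^2_1}\le N^{j+d/2-s}\norm{u}_{X^s}.
\]
So the dyadic series converges in $W^{j,\infty}$ if $j<s-d/2$, uniformly on bounded subsets of $X^s$. This proves (i).

For (ii), note that $P_N(u_{\le N/16}\,v_{\le N/16})=0$. Hence
\[
P_N(uv)=P_N\big(u_{>N/16}\,v+u_{\le N/16}\,v_{>N/16}\big).
\]
It remains to use $\norm{u_{>N/16}}_{L^2_N}\lec\sum_{M>N/16}\norm{P_Mu}_{L^2_M}\lec N^{-s}\norm{u}_{X^s}$, and the same bound for $v$.
\end{proof}

In particular $X^s$ is an algebra, $f$ is Lipschitz on its bounded subsets, and
\begin{equation}\label{tame}
\norm{f(u)}_{X^s}\lec(1+\norm{u}_{L^\infty}^{p-1})\norm{u}_{X^s}.
\end{equation}
Our indices are chosen so that
\begin{equation}\label{emb}
W^{k,\infty}\subset X^{s_0}\subset W^{m+2,\infty},\qquad W^{m,\infty}\subset X^\sigma\subset W^{3,\infty}\cap X^3 .
\end{equation}

\subsection{The Schr\"odinger group on $X^s$}

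\begin{lemma}\label{lem.lin}
Let $s>d/2$, $u_0\in X^s$ and $F\in Y^s_T$. The problem $i\pa_tu+\De u=F$, $u(0)=u_0$, has exactly one solution in $C([0,T];L^\infty)$. It belongs to $Y^s_T$, and
\[
\norm{u(t)}_{X^s}\le C_T\Big(\norm{u_0}_{X^s}+\int_0^t\norm{F(t')}_{X^s}\,dt'\Big),
\]
where $C_T$ is nondecreasing in $T$.
\end{lemma}

\begin{proof}
For $|t|\le T$ we have $e^{it\De}P_Nu_0=K*P_Nu_0$ with $\widehat K(\xi)=e^{-it|\xi|^2}\Phi(\xi/2N)$. Let $L=16(1+T)N$. If $|x|\ge L$, the gradient of the phase $x\cdot\xi-t|\xi|^2$ has size at least $|x|/2$ for $|\xi|\le4N$. Integration by parts gives $|K(x)|\lec N^d(N|x|)^{-d-1}$ there, and so $\int_{|x|\ge L}|K|\lec1$.

To estimate $K*P_Nu_0$ in $L^2(B(x_0,N))$, split $P_Nu_0$ into its parts inside and outside $B(x_0,L+N)$. Use Plancherel's theorem for the first part and the kernel bound for the second. We get
\[
\norm{e^{it\De}P_Nu_0}_{L^2_N}\le C_T\norm{P_Nu_0}_{L^2_N}.
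\]
Now define $u$ by Duhamel's formula, one dyadic piece at a time. The stated bound follows. Each piece is continuous in time with values in $L^\infty$, and the series converges uniformly. Uniqueness follows by testing the equation with free solutions that have Schwartz data.
\end{proof}

\subsection{Strichartz estimates}

Let $\rho=2(d+2)/d$, with dual exponent $\rho'$. For a time interval $J$, define
\[
\cS^0(J)=\begin{cases}L^\infty_tL^2_x\cap L^3_tL^6_x,&d=2,\\ L^\infty_tL^2_x\cap L^2_tL^{2d/(d-2)}_x,&d=3,4,\end{cases}
\qquad \cD^0(J)=L^1_tL^2_x+L^{\rho'}_{t,x},\qquad Z(J)=L^z_{t,x}.
\]
The spaces $\cS^j$ and $\cD^j$ consist of functions whose spatial derivatives up to order $j$ lie in $\cS^0$ and $\cD^0$. By the Strichartz estimates \cite{KeT}, if $i\pa_tw+\De w=F$ on $J$ and $t_0\in J$, then
\begin{equation}\label{str}
\norm{w}_{\cS^j(J)}\lec\norm{w(t_0)}_{H^j}+\norm{F}_{\cD^j(J)},
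\end{equation}
and $w\in C(J;H^j)$ when the right side is finite. Interpolation and H\"older's inequality give
\begin{equation}\label{hol}
\norm{w}_{L^\rho_{t,x}}\lec\norm{w}_{\cS^0},\qquad
\norm{|v|^{p-1}w}_{L^{\rho'}_{t,x}}\le\norm{v}_Z^{p-1}\norm{w}_{L^\rho_{t,x}},
\end{equation}
and also $\norm{w}_{L^2_tL^4_x}\lec\norm{w}_{\cS^0}$ if $|J|\le1$.

In all cases \eqref{range}, $H^1\subset L^\rho\cap L^4\cap L^{p+1}$. In the subcritical cases we also have $H^1\subset L^z$. In the critical cases we use the admissible pairs $(10,\frac{30}{13})$ for $d=3$ and $(6,\frac{12}5)$ for $d=4$, and Sobolev's inequality. Thus
\begin{equation}\label{Z}
\norm{w}_{Z(J)}\lec
\begin{cases}|J|^{1/z}\norm{w}_{L^\infty(J;H^1)}&\text{in the subcritical cases},\\
\norm{\na w}_{\cS^0(J)}&\text{in the critical cases}.\end{cases}
\end{equation}
We will use the following theorem, in which the constant $c$ can be removed by scaling.

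\begin{theorem}[\cite{CKSTT} for $d=3$, \cite{RV} for $d=4$]\label{thm.crit}
Let $(d,p)$ be critical and $c>0$. For each $y_0\in\dot H^1(\R^d)$, the equation $i\pa_ty+\De y=c|y|^{p-1}y$ has a solution $y\in C(\R;\dot H^1)$ with $y(0)=y_0$. The norms $\norm{y}_{Z(\R)}$ and $\norm{\na y}_{\cS^0(\R)}$ are bounded in terms of $c$ and an upper bound for $\norm{\na y_0}_{L^2}$.
\end{theorem}

\section{Local existence}\label{sec3}

\begin{lemma}\label{lem.loc}
Let $s>d/2$ and $u_0\in X^s$. There are $T>0$, depending only on $s$ and a bound for $\norm{u_0}_{X^s}$, and a solution of \eqref{NLS} with $\norm{u}_{Y^s_T}\lec\norm{u_0}_{X^s}$. For any $T$, there is at most one solution in $Y^s_T$, and it satisfies
\begin{equation}\label{gron}
\norm{u(t)}_{X^s}\le C_T\norm{u_0}_{X^s}\exp\Big(C_T\int_0^t\big(1+\norm{u(t')}_{L^\infty}^{p-1}\big)\,dt'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Existence follows from Lemmas \ref{lem.X} and \ref{lem.lin} by contraction in $Y^s_T$. The same lemmas and Gr\"onwall's inequality give uniqueness and, with \eqref{tame}, the bound \eqref{gron}.
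\end{proof}

Bounded solutions lie in $Y^{1+d/2}_T$, so they are unique. For $g\in W^{k,\infty}$, we apply the lemma with $s=s_0$ and denote the maximal solution by $u_g$. It is a bounded solution by \eqref{emb}. By \eqref{gron}, it can be continued in $X^{s_0}$ as long as $\int\norm{u_g}_{L^\infty}^{p-1}dt$ stays finite. Hence its lifespan is $T^*(g)$, and
\begin{equation}\label{blow}
T^*(g)<\infty\quad\Longrightarrow\quad\int_0^{T^*(g)}\norm{u_g(t)}_{L^\infty}^{p-1}\,dt=\infty .
\end{equation}
By uniqueness, $u_{\tau_yg}=\tau_yu_g$.

We give each closed ball of $W^{k,\infty}$ the topology of locally uniform convergence. It is then a compact metric space, on which translations act by homeomorphisms. Convergence in it implies convergence in $C^{k-1}_{\rm loc}$. All sets of data below are subsets of such a ball, and \emph{invariant} means invariant under all translations.

Let $\Omega(g)$ be the closure of $\{\tau_yg:y\in\R^d\}$. The sets $\Gamma(g)\subset\Omega(g)$ are nonempty, compact and invariant. Each element of $\Omega(g)$ is a translate of $g$ or belongs to $\Gamma(g)$. By compactness,
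\begin{equation}\label{approach}
\dist(\tau_yg,\Gamma(g))\to0\quad\text{as }|y|\to\infty .
\end{equation}

The flow is continuous in this weak topology along uniformly bounded solutions.

\begin{lemma}\label{lem.lim}
Let $g_n$ be bounded in $W^{k,\infty}$, with $g_n\to g$ locally uniformly. Suppose that $0\le t_n<T^*(g_n)$, $t_n\to T<\infty$, and $\sup_n\sup_{t\le t_n}\norm{u_{g_n}(t)}_{L^\infty}<\infty$. Then $T^*(g)>T$, and for some $\delta>0$,
\[
u_{g_n}\to u_g\quad\text{in }C([0,T+\delta];C^{m+1}_{\rm loc}).
\]
\end{lemma}

\begin{proof}
By \eqref{gron}, the $u_{g_n}$ are uniformly bounded in $X^{s_0}$ on $[0,t_n]$. By Lemma \ref{lem.loc}, this remains true on $[0,t_n+2\delta]$ for some $\delta>0$ independent of $n$. Thus for large $n$, $u_{g_n}$ is bounded in $W^{m+2,\infty}$ and $\pa_tu_{g_n}$ is bounded in $W^{m,\infty}$ on $[0,T+\delta]$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges in the stated sense. The limit satisfies the same bounds, so it is a bounded solution on $[0,T+\delta]$ with data $g$. By uniqueness it is $u_g$.
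\end{proof}

\begin{defn}
Let $0<T<\infty$. A compact invariant set $\cK$ is \emph{$T$-regular} if $T^*(g)>T$ for all $g\in\cK$ and
\[
\sup_{g\in\cK}\,\sup_{0\le t\le T}\norm{u_g(t)}_{L^\infty}<\infty .
\]
Otherwise it is \emph{$T$-singular}. The empty set is $T$-regular.
\end{defn}

\begin{lemma}\label{lem.reg}
\begin{enumerate}[(i)]
\item $T^*(g)>T$ if and only if $\Omega(g)$ is $T$-regular.
\item The intersection of a chain of $T$-singular subsets of $\Omega(u_0)$ is $T$-singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $T^*(g)>T$, all translates of $u_g$ have the same bound on $[0,T]$. By Lemma \ref{lem.lim} with $t_n=T$, this bound holds for all data in $\Omega(g)$. The converse is trivial.

(ii) The intersection $\cK$ is compact, invariant and nonempty. Suppose it is $T$-regular with bound $A$. We may assume $A\ge\norm{u_0}_{L^\infty}$. By compactness, for each $n$ some member $\cK_n$ of the chain lies in the $1/n$-neighborhood of $\cK$.

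Since $\cK_n$ is $T$-singular, \eqref{blow} shows that it contains a datum $g_n$ whose solution exceeds $A+1$ somewhere in $\R^d\times[0,T]$. Let $t_n\le T$ be the first time at which $\norm{u_{g_n}(t_n)}_{L^\infty}=A+1$. As $\cK_n$ is invariant, we may translate $g_n$ so that $|u_{g_n}(0,t_n)|\ge A+\frac12$. Along a subsequence, $g_n\to g\in\cK$ and $t_n\to t_*\le T$. Lemma \ref{lem.lim} gives $|u_g(0,t_*)|\ge A+\frac12$, a contradiction.
\end{proof}

\section{A background with decaying error}\label{sec4}

In this section we build the flow $V$. It does not decay, but it matches the data and solves the equation asymptotically at spatial infinity.

\begin{proposition}\label{prop.V}
Let $u_0\in W^{k,\infty}$, and suppose that $\Gamma(u_0)$ is $T$-regular. Then there are $V,E\in C([0,T];W^{m,\infty})$ such that $i\pa_tV+\De V=f(V)+E$ and
\begin{equation}\label{decay}
\lim_{|x_0|\to\infty}\Big(\norm{u_0-V(0)}_{W^{m,\infty}(B(x_0,1))}+\sup_{0\le t\le T}\norm{E(t)}_{W^{m,\infty}(B(x_0,1))}\Big)=0 .
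\end{equation}
\end{proposition}

\begin{proof}
By \eqref{approach}, we can choose $g_j\in\Gamma(u_0)$ for $j\in\ZZ^d$ such that $\dist(\tau_ju_0,g_j)\to0$ as $|j|\to\infty$. Let $U_j=\tau_{-j}u_{g_j}$. These are exact solutions on $[0,T]$. By \eqref{gron} and \eqref{emb}, $U_j$ is bounded in $W^{m+2,\infty}$ and $\pa_tU_j$ is bounded in $W^{m,\infty}$, uniformly in $j$ and $t$. By interpolation, the $U_j$ are equicontinuous in time with values in $W^{m+1,\infty}$.

We claim that for each $a\in\ZZ^d$ and $L>0$,
\begin{equation}\label{agree}
\lim_{|j|\to\infty}\,\sup_{0\le t\le T}\norm{U_{j+a}(t)-U_j(t)}_{C^{m+1}(B(j,L))}=0 .
\end{equation}
By compactness, it suffices to prove this along a sequence $|j|\to\infty$ for which $\tau_ju_0$ converges to some $g$. Along such a sequence $g_j\to g$ and $g_{j+a}\to\tau_ag$. Lemma \ref{lem.lim} then gives
\[
\tau_jU_j=u_{g_j}\to u_g,\qquad \tau_jU_{j+a}=\tau_{-a}u_{g_{j+a}}\to\tau_{-a}u_{\tau_ag}=u_g
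\]
in $C([0,T];C^{m+1}_{\rm loc})$. This proves \eqref{agree}.

Take $\phi\in C_c^\infty(\R^d)$ such that the functions $\phi_l=\phi(\cdot-l)$, $l\in\ZZ^d$, form a partition of unity. Define
\[
V=\sum_l\phi_lU_l,\qquad E=i\pa_tV+\De V-f(V).
\]
Since $\sum_l\na\phi_l=0$ and $\sum_l\De\phi_l=0$, for any fixed $j$ we have
\[
E=\sum_l\phi_l\big(f(U_l)-f(V)\big)+\sum_l(2\na\phi_l\cdot\na+\De\phi_l)(U_l-U_j).
\]
In particular $V,E\in C([0,T];W^{m,\infty})$.

Given $x_0$, let $j$ be a nearest lattice point. On $B(x_0,1)$ only indices with $|l-j|\le C$ contribute, and $U_l-V=\sum_{l'}\phi_{l'}(U_l-U_{l'})$. So \eqref{agree} gives the decay of $E$. Finally,
\[
u_0-V(0)=\sum_l\phi_l\,\tau_{-l}(\tau_lu_0-g_l),
\]
and $\tau_lu_0-g_l\to0$ in $C^{k-1}_{\rm loc}$ as $|l|\to\infty$. This completes the proof of \eqref{decay}.
\end{proof}

\section{Estimates of the finite energy part}\label{sec5}

The next proposition says that localized changes of the data or of the equation do not shorten the lifespan, however large they are. It is the only place where the sign of the nonlinearity and the range \eqref{range} are used in the proof of Theorem \ref{thm2}.

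\begin{proposition}\label{prop.w}
Let $U\in Y^\sigma_T$ and $E_0\in C([0,T];H^3)$ satisfy $i\pa_tU+\De U=f(U)-E_0$. Let $u_0\in W^{k,\infty}$ satisfy $u_0-U(0)\in H^3$, and let $u$ be the solution with data $u_0$. Then $T^*(u_0)>T$, $u-U\in C([0,T];H^3)$, and
\begin{equation}\label{S1}
\norm{u-U}_{\cS^1([0,T])}\le C,
\end{equation}
where $C$ depends only on $T$, $U$, $E_0$ and a bound for $\norm{u_0-U(0)}_{H^1}$.
\end{proposition}

\begin{proof}
Fix $T'\le T$ with $T'<T^*(u_0)$. On $[0,T']$, the function $w=u-U$ solves
\begin{equation}\label{eq.w}
i\pa_tw+\De w=F(w)+E_0,\qquad F(w)=f(U+w)-f(U).
\end{equation}
By \eqref{emb} and the equation for $U$, we have $U\in C([0,T];W^{3,\infty})$ and $\pa_tU\in C([0,T];L^\infty)$. In the estimates below, constants may depend on the quantities listed in the statement, but never on $T'$.

\medskip
\noindent\texttt{Step 1.} The perturbation has finite energy.
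\medskip

Write $f(u)-f(U)=A_1w+A_2\bar w$, where $A_1,A_2$ are polynomials in $u,U$ and their conjugates. They belong to $Y^\sigma_{T'}\subset C([0,T'];W^{3,\infty})$. Hence the real linear problem
\[
i\pa_t\tilde w+\De\tilde w=A_1\tilde w+A_2\overline{\tilde w}+E_0,\qquad\tilde w(0)=w(0),
\]
has a solution in $C([0,T'];H^3)$, by Picard iteration. Since $3>d/2$, both $w$ and $\tilde w$ lie in $Y^3_{T'}$. Lemmas \ref{lem.X} and \ref{lem.lin} and Gr\"onwall's inequality show that $w=\tilde w$. Thus
\[
w\in C([0,T'];H^3)\cap C^1([0,T'];H^1).
\]
This justifies the computations below, and shows that $\norm{w}_{\cS^2([0,T'])}$ is finite.

\medskip
\noindent\texttt{Step 2.} The relative energy.
\medskip

Let $Q(U,w)=G(|U+w|^2)-G(|U|^2)-2\Re(\overline{f(U)}w)$. This is a polynomial whose terms have degree at least two in $(w,\bar w)$. Its part of top degree in $(w,\bar w)$ is a positive multiple of $|w|^{p+1}$. Since $U$ is bounded, for a large constant $C_0$ we have
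\[
Q+C_0|w|^2\sim|w|^2+|w|^{p+1},\qquad |\na_UQ|\lec|w|^2+|w|^{p+1},\qquad |F(w)|\lec|w|+|w|^p .
\]
Define
\[
\cE(t)=\int|\na w|^2+Q(U,w)+C_0|w|^2\,dx\sim\norm{w}_{H^1}^2+\norm{w}_{L^{p+1}}^{p+1}.
\]
With $\Xi=-\De w+F(w)$, equation \eqref{eq.w} reads $\pa_tw=-i(\Xi+E_0)$. Therefore
\begin{align*}
\frac{d\cE}{dt}&=2\Re\int\overline\Xi\,\pa_tw+\int\na_UQ\cdot\pa_tU+2C_0\Re\int\bar w\,\pa_tw\\
&=2\Im\int\overline\Xi\,E_0+\int\na_UQ\cdot\pa_tU+2C_0\Im\int\bar w\,(F(w)+E_0).
\end{align*}
We integrate by parts in the first term to get
\[
\Big|\int\overline\Xi\,E_0\Big|\lec\norm{w}_{H^1}\norm{E_0}_{H^1}+\norm{w}_{L^{p+1}}^p\norm{E_0}_{L^{p+1}}\lec1+\cE .
\]
The other two terms are also $O(1+\cE)$. Since $H^1\subset L^{p+1}$, Gr\"onwall's inequality gives
\begin{equation}\label{H1}
\sup_{0\le t\le T'}\norm{w(t)}_{H^1}\le B
\end{equation}
for a constant $B$.

\medskip
\noindent\texttt{Step 3.} The space-time bound
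\begin{equation}\label{Zbound}
\norm{w}_{Z([0,T'])}\le C.
\end{equation}

In the subcritical cases, this follows from \eqref{Z} and \eqref{H1}. Consider the critical cases. Write $F(w)=c|w|^{p-1}w+F_1(w)$ with $c>0$, where $F_1$ has terms of degrees $1,\dots,p-1$ in $(w,\bar w)$ with coefficients bounded in $W^{3,\infty}$. For each $\epsilon>0$,
\begin{equation}\label{F1}
|\na F_1(w)|\lec(1+|w|^{p-2})(|w|+|\na w|)\le(\epsilon|w|^{p-1}+C_\epsilon)(|w|+|\na w|).
\end{equation}
Fix $t_0\in[0,T')$. Let $y$ be the solution given by Theorem \ref{thm.crit} with $y(t_0)=w(t_0)$. By \eqref{H1}, $\norm{y}_{Z(\R)}+\norm{\na y}_{\cS^0(\R)}\le K$ with $K$ independent of $t_0$.

Put $\zeta=w-y$ and $e=F_1(w)+E_0$. We have
\[
\big|\na(|w|^{p-1}w-|y|^{p-1}y)\big|\lec(|y|+|\zeta|)^{p-1}|\na\zeta|+(|y|+|\zeta|)^{p-2}|\zeta|\,|\na y| .
\]
Denote $\norm{y}_I=\norm{y}_{Z(I)}+\norm{\na y}_{L^\rho(\R^d\times I)}$. By \eqref{str}, \eqref{hol} and \eqref{Z}, on any interval $I=[t_1,t_2]\subset[t_0,T']$,
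\begin{equation}\label{stab}
\norm{\na\zeta}_{\cS^0(I)}\le C_1\Big(\norm{\na\zeta(t_1)}_{L^2}+\big(\norm{y}_I+\norm{\na\zeta}_{\cS^0(I)}\big)^{p-1}\norm{\na\zeta}_{\cS^0(I)}+\norm{\na e}_{\cD^0(I)}\Big).
\end{equation}
Choose $\eta\in(0,1)$ with $C_1(2\eta)^{p-1}\le\frac12$. Divide $\R$ into $n$ intervals on each of which $\norm{y}_I\le\eta$, with $n$ bounded in terms of $K$ and $\eta$.

Let $J=[t_0,t]\subset[0,T']$ have length at most $\theta\le1$, and suppose that $\norm{\na\zeta}_{\cS^0(J)}\le\eta$. On the intersection of $J$ with each of the $n$ intervals, the middle term of \eqref{stab} can be absorbed. Since $\zeta(t_0)=0$, iteration gives
\[
\norm{\na\zeta}_{\cS^0(J)}\le C(n)\norm{\na e}_{\cD^0(J)} .
\]
Our supposition also implies $\norm{\na w}_{\cS^0(J)}+\norm{w}_{Z(J)}\lec K+1$. Moreover $\norm{w}_{L^\rho(\R^d\times J)}\lec B$, because $H^1\subset L^\rho$. So \eqref{F1} and \eqref{hol} yield
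\[
\norm{\na e}_{\cD^0(J)}\le C(K,B)\big(\epsilon+(1+C_\epsilon)\theta\big).
\]
We choose first $\epsilon$ and then $\theta$ small, independently of $t_0$, to obtain $\norm{\na\zeta}_{\cS^0(J)}\le\eta/2$.

The norm $\norm{\na\zeta}_{\cS^0([t_0,t])}$ is continuous in $t$ and vanishes at $t=t_0$. Hence the supposition holds for all $t\le\min(t_0+\theta,T')$. Thus $\norm{w}_{Z(J)}\lec K+1$ on every interval $J$ of length at most $\theta$, and \eqref{Zbound} follows.

\medskip
\noindent\texttt{Step 4.} Higher regularity and conclusion.
\medskip

Let $J\subset[0,T']$ with $|J|\le1$. Since $|F(w)|+|\na F(w)|\lec(1+|w|^{p-1})(|w|+|\na w|)$, \eqref{hol} gives
\begin{equation}\label{FD1}
\norm{F(w)}_{\cD^1(J)}\lec\big(|J|+\norm{w}_{Z(J)}^{p-1}\big)\norm{w}_{\cS^1(J)}.
\end{equation}
By \eqref{Zbound}, we can divide $[0,T']$ into a bounded number of intervals on which the factor in parentheses is small. Then \eqref{str} gives $\norm{w}_{\cS^1([0,T'])}\le C$.

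For the second derivatives we have
\[
|\na^2F(w)|\lec(1+|w|^{p-1})(|w|+|\na w|+|\na^2w|)+|\na w|^2+|w|^{p-2}|\na w|^2 .
\]
The first term is treated as before. For the other two, $H^1\subset L^4$ and \eqref{Z} give
\begin{align*}
\norm{|\na w|^2}_{L^1_tL^2_x}&=\norm{\na w}_{L^2_tL^4_x}^2\lec|J|^{1/2}\norm{w}_{\cS^1}\norm{w}_{\cS^2},\\
\norm{|w|^{p-2}|\na w|^2}_{L^{\rho'}_{t,x}}&\le\norm{w}_Z^{p-2}\norm{\na w}_Z\norm{\na w}_{L^\rho_{t,x}}\lec\norm{w}_Z^{p-2}\norm{w}_{\cS^1}\norm{w}_{\cS^2}.
\end{align*}
The $\cS^1$ norm is already bounded, and $p-2\ge1$. So another subdivision gives $\norm{w}_{\cS^2([0,T'])}\le C'$, where $C'$ depends also on $\norm{w(0)}_{H^2}$, but not on $T'$.

If $d\le3$, then $\cS^2\subset L^\infty_tH^2_x\subset L^\infty_{t,x}$. If $d=4$, then $p-1=2$ and $\cS^2\subset L^2_tW^{2,4}_x\subset L^2_tL^\infty_x$. In both cases $\int_0^{T'}\norm{u}_{L^\infty}^{p-1}dt$ is bounded independently of $T'$. By \eqref{blow}, $T^*(u_0)>T$. We may now take $T'=T$, which gives \eqref{S1}.
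\end{proof}

\section{Global existence}\label{sec6}

We first combine the last two sections.

\begin{proposition}\label{prop.main}
Let $u_0\in W^{k,\infty}$. If $\Gamma(u_0)$ is $T$-regular, then $T^*(u_0)>T$.
\end{proposition}

\begin{proof}
Take $V$ and $E$ from Proposition \ref{prop.V}, and let $\chi_R=1-\Phi(\cdot/R)$ for $R\ge1$. By \eqref{decay} and \eqref{emb},
\begin{equation}\label{small}
\norm{\chi_R(u_0-V(0))}_{X^\sigma}+\norm{\chi_RE}_{Y^\sigma_T}\to0\quad\text{as }R\to\infty .
\end{equation}
We correct $V$ in the far region by solving
\begin{equation}\label{eq.h}
i\pa_th+\De h=f(V+h)-f(V)-\chi_RE,\qquad h(0)=\chi_R(u_0-V(0)).
\end{equation}
Let $\Psi(h)$ be the solution of the linear problem with this right side and these data. Since $V\in Y^\sigma_T$, the map $h\mapsto f(V(t)+h)$ is Lipschitz on the unit ball of $X^\sigma$, with a constant $C_2$ independent of $t$ and $R$. Put $\lambda=2C_TC_2$, with $C_T$ as in Lemma \ref{lem.lin}, and give $Y^\sigma_T$ the equivalent norm $\sup_te^{-\lambda t}\norm{h(t)}_{X^\sigma}$.

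On the closed ball of radius $e^{-\lambda T}$ for this norm, $\Psi$ is Lipschitz with constant $\frac12$. By \eqref{small}, we can fix $R$ so large that $\Psi(0)$ has norm at most $\frac12e^{-\lambda T}$. Then $\Psi$ maps the ball to itself, and \eqref{eq.h} has a solution $h\in Y^\sigma_T$.

The function $U=V+h\in Y^\sigma_T$ satisfies
\[
i\pa_tU+\De U=f(U)+\Phi(\cdot/R)E,\qquad u_0-U(0)=\Phi(\cdot/R)\,(u_0-V(0)).
\]
Both errors have compact support. They belong to $C([0,T];H^3)$ and $H^3$, respectively. Proposition \ref{prop.w} now gives $T^*(u_0)>T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each $T<T^*(u_0)$, the set $\Omega(u_0)$ is $T$-regular by Lemma \ref{lem.reg}(i). Hence
\begin{equation}\label{easy}
T^*(g)\ge T^*(u_0)\quad\text{for all }g\in\Omega(u_0).
\end{equation}
From now on, suppose that $T=T^*(u_0)<\infty$.

\medskip
\noindent\texttt{Step 1.} A minimal singular set.
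\medskip

The set $\Omega(u_0)$ is $T$-singular. By Lemma \ref{lem.reg}(ii) and Zorn's lemma, it contains a minimal $T$-singular set $\cK$. Every proper compact invariant subset of $\cK$ is then $T$-regular. The union of two $T$-regular sets is $T$-regular, so $\cK$ is not the union of two such subsets.

\medskip
\noindent\texttt{Step 2.} The set $\cK$ is generated by one function.
\medskip

We use Birkhoff's classical argument for the existence of a dense orbit. Let $O_1,O_2,\dots$ be nonempty sets forming a base for the topology of $\cK$. The set $O_n^*=\bigcup_y\tau_yO_n$ is open in $\cK$ and invariant. The compact invariant sets $\overline{O_n^*}$ and $\cK\setminus O_n^*$ cover $\cK$, and the second one is proper. By Step 1, $\overline{O_n^*}=\cK$.

By Baire's theorem, there is $g\in\bigcap_nO_n^*$. Each $O_n$ contains a translate of $g$, so $\Omega(g)=\cK$. Lemma \ref{lem.reg}(i) gives $T^*(g)\le T$, and then $T^*(g)=T$ by \eqref{easy}.

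\medskip
\noindent\texttt{Step 3.} The function $g$ is recurrent.
\medskip

If $g\notin\Gamma(g)$, then $\Gamma(g)$ is a proper compact invariant subset of $\cK$, and hence is $T$-regular. Proposition \ref{prop.main}, applied to $g$, gives $T^*(g)>T$, which is false. So $g\in\Gamma(g)$.

Finally, $g$ either belongs to $\Gamma(u_0)$ or is a translate of $u_0$. In the second case $\Gamma(g)=\Gamma(u_0)$, so again $g\in\Gamma(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{osc}, each $g\in\Gamma(v_0)$ is constant on every unit ball, and hence constant. Its solution $g\,e^{-itG'(|g|^2)}$ is global. Theorem \ref{thm2} gives $T^*(v_0)=\infty$.

Fix $T<\infty$, and consider \eqref{eq.w} with $U=v$ and $E_0=0$. For two solutions $w,\tilde w\in C([0,T];H^1)\cap Z([0,T])$, we have
\[
|F(w)-F(\tilde w)|\lec(1+|w|^{p-1}+|\tilde w|^{p-1})|w-\tilde w|,
\]
and $w-\tilde w\in L^\rho_{t,x}$ because $H^1\subset L^\rho$. Using \eqref{str} and \eqref{hol} on short intervals where the $Z$ norms are small, we obtain
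\begin{equation}\label{diff}
\norm{w-\tilde w}_{\cS^0([0,T])}\le C\norm{w(0)-\tilde w(0)}_{L^2},
\end{equation}
with $C$ depending on $T$, $v$ and bounds for the two $Z$ norms. This proves uniqueness.

For existence, choose $w_0^n\in C_c^\infty$ converging to $w_0$ in $H^1$. By Proposition \ref{prop.w}, the functions $w^n=u_{v_0+w_0^n}-v$ exist on $[0,T]$ and are bounded in $\cS^1$, and so in $Z$. By \eqref{diff}, they converge in $\cS^0$ to a limit $w$, which lies in $\cS^1\cap Z$ by weak compactness. By \eqref{hol}, $F(w^n)\to F(w)$ in $\cD^0$, so $w$ solves \eqref{eq.w}. Finally $F(w)\in\cD^1$ as in \eqref{FD1}, and therefore $w\in C([0,T];H^1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Recall that $\norm{u}_{M^s_{q,r}}$ is the $\ell^r(\ZZ^d)$ norm of $\langle n\rangle^s\norm{\Box_nu}_{L^q}$, where $\Box_n$ is a smooth frequency projection to a unit cube at $n$. By Bernstein's inequality, $\norm{\Box_nu}_{W^{k,\infty}}\lec\langle n\rangle^{k-s}\norm{u}_{M^s_{q,r}}$. This is summable, as $s>k+d$. Each $\Box_nu_0$ is a Lipschitz function in $L^q$, and so tends to zero at infinity. Hence $u_0\in W^{k,\infty}$ tends to zero, and Theorem \ref{thm1} gives a global bounded solution $u$.

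The group $e^{it\De}$ is strongly continuous on $M^s_{q,r}$ and bounded there for bounded times; see \cite{BO}. Decompose each factor of a product into the pieces $\Box_n$, put the piece of highest frequency in $L^q$ and the others in $L^\infty$, and apply Young's inequality. This shows that $M^s_{q,r}$ is an algebra, and that
\[
\norm{f(u)}_{M^s_{q,r}}\lec\big(1+\norm{u}_{M^0_{\infty,1}}^{p-1}\big)\norm{u}_{M^s_{q,r}}
\lec\big(1+\norm{u}_{W^{d+1,\infty}}^{p-1}\big)\norm{u}_{M^s_{q,r}} .
\]
So there is a local solution in $M^s_{q,r}$. It is a bounded solution, and hence equals $u$. By Gr\"onwall's inequality, its $M^s_{q,r}$ norm stays bounded on bounded intervals, so it is global.
\end{proof}

\section{Data with no oscillation decay}\label{sec7}

Theorem \ref{thm2} turns any global existence theorem for a class of recurrent data into one for all data that approach this class at infinity. We use the following two results.

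\begin{theorem}[Klaus \cite{Kl}]\label{thm.Kl}
For each $g\in M_{\infty,1}(\R)=M^0_{\infty,1}(\R)$, the equation $i\pa_tu+\pa_x^2u=|u|^2u$ has a solution in $C([0,\infty);M_{\infty,1}(\R))$ with data $g$.
\end{theorem}

\begin{theorem}[Burq--G\'erard--Tzvetkov \cite{BGT}]\label{thm.BGT}
Let $\mathcal M$ be a compact Riemannian manifold without boundary. Suppose that $\dim\mathcal M=2$ and $f$ is as in \eqref{NLS}, or that $\dim\mathcal M=3$ and $f(u)=|u|^2u$. For each $g\in H^2(\mathcal M)$, the equation $i\pa_tu+\De u=f(u)$ has a solution in $C([0,\infty);H^2(\mathcal M))$ with data $g$.
\end{theorem}

If $p=3$, then $f(u)=(a|u|^2+b)u$ with $a>0$. The substitution $u\mapsto\sqrt a\,e^{ibt}u$ reduces this to $f(u)=|u|^2u$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, it suffices to show that $T^*(g)=\infty$ for each recurrent $g\in\Gamma(u_0)$. By uniqueness, $u_g$ is invariant under every translation that fixes $g$.

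(a) In this case $u_g$ depends only on $(x\cdot\nu,t)$ and solves the one dimensional cubic equation. It is continuous in time with values in $W^{2,\infty}(\R)\subset M_{\infty,1}(\R)$. Solutions in $C([0,T];M_{\infty,1})$ are unique, since this space is an algebra on which the linear group is bounded. So $u_g$ agrees on $[0,T^*(g))$ with the solution of Theorem \ref{thm.Kl}. As $M_{\infty,1}\subset L^\infty$, \eqref{blow} gives $T^*(g)=\infty$.

Now let $u_0$ be radial, and let $\tau_{y_n}u_0\to g$ with $|y_n|\to\infty$. We may assume $y_n/|y_n|\to\nu$. If $\nu'\cdot\nu=0$, then for each fixed $x$,
\[
\nu'\cdot\na g(x)=\lim_{n\to\infty}\frac{\nu'\cdot(x+y_n)}{|x+y_n|}\,\pa_ru_0(x+y_n)=0 .
\]
Hence $g$ depends only on $x\cdot\nu$.

(b) Here $u_g$ is a solution on a flat torus, continuous in time with values in $H^2$. Since $d\le3$, $H^2$ is an algebra contained in $L^\infty$. Thus $u_g$ agrees with the solution of Theorem \ref{thm.BGT}, and \eqref{blow} gives $T^*(g)=\infty$.
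\end{proof}

The condition $p=3$ in part (a) enters only through Theorem \ref{thm.Kl}. We close with two examples that are valid for all powers in \eqref{range}.

\begin{example}[Infinitely many defects]
Let $u_0=1+\sum_j\psi_j(\cdot-x_j)$, where the $\psi_j$ are supported in $B(0,1)$ and bounded in $W^{k,\infty}$. Assume that the points $x_j$ are distinct and that $\inf_{l\ne j}|x_l-x_j|\to\infty$, at any rate. Each element of $\Gamma(u_0)$ equals $1$ outside a ball, so the only recurrent one is the constant $1$. By Theorem \ref{thm2}, the solution is global.
\end{example}

\begin{example}[Vortex lines]
Let $d=3$, and let $\ell_1,\dots,\ell_n$ be half-lines with distinct directions $\nu_1,\dots,\nu_n$. Suppose that $u_0\in W^{k,\infty}(\R^3)$ has two properties. First, $\na u_0(x)\to0$ as $\dist(x,\bigcup_j\ell_j)\to\infty$. Second, $\nu_j\cdot\na u_0(x)\to0$ as $|x|\to\infty$ with $\dist(x,\ell_j)$ bounded. This describes, for instance, bent or crossing vortex lines with asymptotically straight ends.

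Each $g\in\Gamma(u_0)$ is constant, or is independent of some direction $\nu_j$ and satisfies \eqref{osc} in the two remaining variables. By Theorem \ref{thm1} with $d=2$, it has a global solution. This solution is locally bounded in time with values in $W^{8,\infty}$, so it is also a bounded solution in $\R^3$. By Theorem \ref{thm2} with $d=3$, the solution with data $u_0$ is global.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHM} Antonelli, P., Hientzsch, L. E. and Marcati, P., Finite energy well-posedness for nonlinear Schr\"odinger equations with non-vanishing conditions at infinity. arXiv:2301.00751.

\bibitem{BO} B\'enyi, \'A. and Okoudjou, K., Local well-posedness of nonlinear dispersive equations on modulation spaces. Bull. Lond. Math. Soc. 41 (2009), 549--558.

\bibitem{BS} B\'ethuel, F. and Saut, J.-C., Travelling waves for the Gross--Pitaevskii equation I. Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999), 147--238.

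\bibitem{BSm} B\'ethuel, F. and Smets, D., A remark on the Cauchy problem for the 2D Gross--Pitaevskii equation with nonzero degree at infinity. Differential Integral Equations 20 (2007), 325--338.

\bibitem{BGT} Burq, N., G\'erard, P. and Tzvetkov, N., Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. Amer. J. Math. 126 (2004), 569--605.

\bibitem{Ca} Calder\'on, C. P., Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. Trans. Amer. Math. Soc. 318 (1990), 179--200.

\bibitem{CKSTT} Colliander, J., Keel, M., Staffilani, G., Takaoka, H. and Tao, T., Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. Ann. of Math. 167 (2008), 767--865.

\bibitem{DSS} Dodson, B., Soffer, A. and Spencer, T., The nonlinear Schr\"odinger equation on $\ZZ$ and $\R$ with bounded initial data: examples and conjectures. J. Stat. Phys. 180 (2020), 910--934.

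\bibitem{DSS2} Dodson, B., Soffer, A. and Spencer, T., Global well-posedness for the cubic nonlinear Schr\"odinger equation with initial data lying in $L^p$-based Sobolev spaces. J. Math. Phys. 62 (2021), 071507.

\bibitem{Ga} Gallo, C., The Cauchy problem for defocusing nonlinear Schr\"odinger equations with non-vanishing initial data at infinity. Comm. Partial Differential Equations 33 (2008), 729--771.

\bibitem{Ge} G\'erard, P., The Cauchy problem for the Gross--Pitaevskii equation. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 765--779.

\bibitem{GV} Ginibre, J. and Velo, G., On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case. J. Funct. Anal. 32 (1979), 1--32.

\bibitem{KeT} Keel, M. and Tao, T., Endpoint Strichartz estimates. Amer. J. Math. 120 (1998), 955--980.

\bibitem{KM} Kenig, C. E. and Merle, F., Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. Invent. Math. 166 (2006), 645--675.

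\bibitem{KOPV} Killip, R., Oh, T., Pocovnicu, O. and Visan, M., Global well-posedness of the Gross--Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions. Math. Res. Lett. 19 (2012), 969--986.

\bibitem{Kl} Klaus, F., Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$. arXiv:2609.29147.

\bibitem{KK} Klaus, F. and Kunstmann, P., Global wellposedness of NLS in $H^1(\R)+H^s(\mathbb T)$. J. Math. Anal. Appl. 514 (2022).

\bibitem{KWXZ} Kotani, S., Wang, Y., Xu, J. and Zhang, S., Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions. arXiv:2609.23324.

\bibitem{KT} Kwon, H. and Tsai, T.-P., Global Navier--Stokes flows for non-decaying initial data with slowly decaying oscillation. Comm. Math. Phys. 375 (2020), 1665--1715. arXiv:1811.03249.

\bibitem{LR} Lemari\'e-Rieusset, P. G., \emph{Recent developments in the Navier--Stokes problem}. Chapman \& Hall/CRC, Boca Raton, 2002.

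\bibitem{LS} Lindner, M. and Seidel, M., An affirmative answer to a core issue on limit operators. J. Funct. Anal. 267 (2014), 901--917.

\bibitem{MMT} Marzuola, J., Metcalfe, J. and Tataru, D., Quasilinear Schr\"odinger equations I: Small data and quadratic interactions. Adv. Math. 231 (2012), 1151--1172.

\bibitem{MRRS} Merle, F., Rapha\"el, P., Rodnianski, I. and Szeftel, J., On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations.Invent. Math. 227 (2022), 247--413.

\bibitem{Pe} Pecher, H., Unconditional global well-posedness for the 3D Gross--Pitaevskii equation for data without finite energy. arXiv:1201.3777.

\bibitem{RV} Ryckman, E. and Visan, M., Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. Amer. J. Math. 129 (2007), 1--60.

\bibitem{Sch} Schippa, R., Infinite-energy solutions to energy-critical nonlinear Schr\"odinger equations in modulation spaces. arXiv:2204.01001.

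\bibitem{TVZ} Tao, T., Visan, M. and Zhang, X., The nonlinear Schr\"odinger equation with combined power-type nonlinearities. Comm. Partial Differential Equations 32 (2007), 1281--1343.

\end{thebibliography}
\end{document}
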